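\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rema}{Remark}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\br}{\mathbf r}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title{On blocks of bounded gaps between\\ two long gaps in the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $p_n$ be the $n$th prime and put
\beq
d_n=p_{n+1}-p_n.
\eeq
One expects that $d_n=2$ infinitely often, and that the largest $d_n$ with $n\le N$ has size $(\log N)^{2+o(1)}$. We are concerned with the question whether the smallest and the largest gaps which can be constructed at present also occur side by side. We begin by recalling what is known about each kind separately. Throughout, $\log_\nu$ is the $\nu$ times iterated logarithm.

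\subsection*{A) Large gaps}

Rankin \cite{Ran}, refining a construction of Erd\H os \cite{Erd}, proved in 1938 that
\beq\label{rankin}
\max_{n\le N}d_n\gg\frac{\log N\log_2N\log_4N}{(\log_3N)^2}.
\eeq
In 2014 Ford, Green, Konyagin and Tao \cite{FGKT} and Maynard \cite{May2} showed that the implied constant can be taken arbitrarily large. The five authors together \cite{FGKMT} then gained a factor $\log_3N$.

Two further improvements were announced in 2026; see Freiberg \cite{Fre} for an account. A manuscript attributed to GPT-5.6 Sol reached $\log N\log_2N/\log_4N$, and a preprint of OpenAI \cite{OAI} reached
\beq\label{record}
\max_{n\le N}d_n\gg\cG(N):=\frac{\log N(\log_2N)^2\log_4N}{(\log_3N)^2}.
\eeq
The proof of \eqref{record} does not cover an interval by residue classes. It leaves about $\log N$ positions uncovered and uses a sieve weight to find a translate in which all of them are composite.

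\subsection*{B) Bounded gaps and chains of bounded gaps}

Building on the work of Goldston, Pintz and Y{\i}ld{\i}r{\i}m \cite{GPY}, Zhang \cite{Zha} proved that $\liminf d_n<\infty$. Maynard \cite{May1} and Tao obtained
\beq\label{MT}
\liminf_{n\to\infty}\,(p_{n+k}-p_n)\le e^{Ck}.
\eeq
Apart from the value of $C$ this is still the best known dependence on $k$. We shall use the variational problem behind \eqref{MT} in the form given to it by the Polymath project \cite{Pol}.

\begin{defi}
A finite set of integers is \emph{admissible} if it misses a residue class modulo every prime. For $K\ge2$ and $0\le\varepsilon<1$ let $M_{K,\varepsilon}$ be the supremum of $\sum_{i=1}^KJ_i(F)/I(F)$ over all real non-zero $F\in L^2$ supported on $\{t_j\ge0,\ t_1+\dots+t_K\le1+\varepsilon\}$, where
\beq
I(F)=\int F^2,\qquad
J_i(F)=\int_{\sum_{j\ne i}t_j\le1-\varepsilon}\Bigl(\int F\,dt_i\Bigr)^2\prod_{j\ne i}dt_j .
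\eeq
\end{defi}

\begin{theo}[\cite{Pol}]
We have $M_{50,1/25}>4$ and $M_{K,0}\ge\log K-O(1)$. There is an admissible set of $50$ integers with diameter $246$.
\end{theo}

From this it was deduced in \cite{Pol} that $\liminf d_n\le246$. Smaller values have been announced in 2026 (see e.g.\ \cite{Sta}); we do not try to incorporate them.

\section{Neighbouring values of $d_n$. A problem of Erd\H os}

Erd\H os and Tur\'an \cite{ET} began the comparison of neighbouring gaps in 1948. Erd\H os later conjectured that $d_{n+1}/d_n$ has lower limit $0$ and upper limit $\infty$. Pintz \cite{Pin1} proved this, with ratios of order $\log n$. He then joined the Erd\H os--Rankin construction to the Maynard--Tao sieve.

\begin{theo}[\cite{Pin2}]
For fixed $k_0$ and large $N$ there are $k\ge k_0$ and $n\in[N,2N]$ with
\beq\label{pintz}
\frac{\min(d_{n-k},d_{n+1})}{\max(d_n,\dots,d_{n-k+1})}\gg_{k_0}\frac{\log N\log_2N\log_4N}{(\log_3N)^2}.
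\eeq
\end{theo}

The strongest later result that we know of is due to Sun and Pan, who used the covering of \cite{FGKMT}. It is stated for a long gap on one side.

\begin{theo}[\cite{SP}]
For fixed $k$ there are infinitely many $n$ with
\beq\label{sunpan}
p_{n+1}-p_{n-k+1}\ll_k1,\qquad d_{n+1}\gg_k\frac{\log n\log_2n\log_4n}{\log_3n}.
\eeq
\end{theo}

Both proofs find an arithmetic progression along which the long gaps are automatic, and then apply the Maynard--Tao theorem to it in the version of Banks, Freiberg and Maynard \cite{BFM}. The method of \cite{OAI} does not supply such a progression with a usable modulus.

\section{Results}

We show that a bounded block of primes can be enclosed by two gaps of the order \eqref{record}. The constant in the long gaps does not depend on the length of the block. This length may grow with $N$, and it is controlled from above as well as from below.

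\begin{theorem}\label{th1}
There are effective absolute constants $c,C,N_0>0$ with the following property. If $N\ge N_0$ and $k_0$ is an integer with $1\le k_0\le c\log_2N$, then there are $n\in[N,2N]$ and $k\in[k_0,Ck_0]$ such that
\beq
p_{n+1}-p_{n-k+1}\le e^{Ck_0},\qquad \min(d_{n-k},d_{n+1})\ge c\,\cG(N).
\eeq
In particular
\beq\label{main}
\frac{\min(d_{n-k},d_{n+1})}{\max(d_n,\dots,d_{n-k+1})}\ge ce^{-Ck_0}\,\frac{\log N(\log_2N)^2\log_4N}{(\log_3N)^2}.
\eeq
\end{theorem}

\begin{theorem}\label{th2}
For $N\ge N_0$ and every $1\le k\le c\log_2N$, each of the ratios
\beq
\frac{d_{n+1}}{\max(d_n,\dots,d_{n-k+1})},\qquad\frac{d_{n-k}}{\max(d_n,\dots,d_{n-k+1})}
\eeq
is at least $ce^{-Ck}\cG(N)$ for some $n\in[N,2N]$.
\end{theorem}

For a block of fixed length the gain is a factor $\log_2N$ over \eqref{pintz} and a factor $\log_2N/\log_3N$ over \eqref{sunpan}. Any further gain in the order of magnitude would improve \eqref{record} itself.

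The next theorem says that the bounded gaps of \cite{Pol} can be isolated in the same way without any numerical loss.

\begin{theorem}\label{th3}
Let $m\ge1$ and $K\ge2$ be integers with $M_{K,\varepsilon}>4m$ for some $0\le\varepsilon<1$, and let $\cH$ be an admissible set of $K$ integers. For all large $N$ there are $n\in[N,2N]$ and $k\ge m$ such that $p_{n-k+1},\dots,p_{n+1}$ lie in one translate of $\cH$ and
\beq
\min(d_{n-k},d_{n+1})\gg_K\cG(N).
\eeq
In particular, for all large $N$ there are $n,n'\in[N,2N]$ with
\beq\label{246}
d_n\le246,\quad d_{n+1}\gg\cG(N),\qquad d_{n'}\le246,\quad d_{n'-1}\gg\cG(N).
\eeq
\end{theorem}

One would like to have \eqref{main} with $k=k_0$. We have not been able to prove this. Our $k$ is determined only up to a constant factor and, as in the argument of \cite{Pin2}, it may depend on $N$. For a prescribed $k$ we obtain the following weaker two-sided ratio.

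\begin{theorem}\label{th4}
There is an absolute $c>0$ such that for every fixed $k\ge1$ and all large $N$ the left-hand side of \eqref{main} exceeds $(\log N)^{c/k^2}$ for some $n\in[N,2N]$.
\end{theorem}

\begin{rema}
We work with a product of two weights. One is of Maynard--Tao type. The other is, with different parameters, the weight invented in \cite{OAI}; we prove everything that we need about it. The main task is to count primes against the product. It involves about $\log N$ linear forms, so its coefficients are far too large for the saving of a power of the logarithm in the Bombieri--Vinogradov theorem. Lemma~\ref{primes} gets round this. Gallagher's theorem, on which it rests, was brought into the study of large gaps by Maier \cite{Mai}. The removal of one exceptional prime and the use of an upper bound for prime pairs follow \cite{BFM}; see also \cite{May3}.
\end{rema}

\section{Proofs}

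Let $X=\frac54N\log N$ and $x=\log X$. Let $0<\delta<1/100$ be a small constant, and let $\eta>0$ be sufficiently small in terms of $\delta$. Put
\beq
D=X^\delta,\qquad Q=D^{12},\qquad H=\eta\,\cG(X)=\frac{\eta x(\log x)^2\log_3x}{(\log_2x)^2},
\eeq
\beq
w=\exp\Bigl(\frac{\log x\log_3x}{4\log_2x}\Bigr),\qquad y=\frac x{\log x},\qquad z=x^5.
\eeq
We always suppose that $X$ is large in terms of $\delta$ and $\eta$. Implied constants are absolute, except in part F. The symbols $o(1)$ and $\sim$ refer to $X\to\infty$ with $\delta,\eta$ fixed, uniformly in the set $\cH$ below.

Call a set $\cH$ of $K$ integers \emph{suitable} if $\cH\subset[1,x^{1/2}]$, $2\le K\le x^\delta$, the set $\cH\cup\{0\}$ is admissible, and
\beq\label{suit}
\sum_{p>w,\ p\mid\prod_{h\in\cH}h}\frac1p\le(\log x)^{-3}.
\eeq
For an integer $\ell\in(X,3X/2]$ let $Z=Z(\ell)$ be the number of primes in $\ell+\cH$. Call $\ell$ \emph{isolating} if $[\ell-H,\ell+H]$ contains no other primes. If $\ell$ is isolating and $Z=k+1$, these primes are consecutive, say $p_{n-k+1},\dots,p_{n+1}$. Their indices lie in $[N,2N]$ by the Prime Number Theorem, and
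\beq\label{goal}
\min(d_{n-k},d_{n+1})\ge H/2\gg\eta\,\cG(N).
\eeq
So we have to find isolating integers with a given range for $Z$. In parts B--D the set $\cH$ is an arbitrary suitable set.

\subsection*{A) Periodic functions at primes}

For $X\le X'\le X+x$ and a primitive character $\chi$ put
\[
\Delta(\chi)=\sum_{X'<p\le X'+X/2}\chi(p)\log p-\frac X2\,1_{\chi=1}.
\]
Gallagher's theorem (\cite[Theorem 7]{Gal}, in the form of \cite[Lemma 4.3]{MV}) gives, if $\delta$ is small enough,
\beq\label{gal}
\sum_{f\le Q}\ \sideset{}{^*}\sum_{\substack{\chi\bmod f\\ \chi\ne\widetilde\chi}}|\Delta(\chi)|\ll Xe^{-c_1/\delta}
\eeq
with an absolute $c_1>0$. Here the star restricts to primitive characters, and $\widetilde\chi$ is the possible exceptional character, which depends only on $Q$. It is real, and its $L$-function has a real zero $1-O(1/\log Q)$.

Let $B$ be the greatest prime factor of the conductor of $\widetilde\chi$, and let $B=1$ if $\widetilde\chi$ does not exist. This conductor tends to infinity effectively \cite[Chapter 14]{Dav} and is square-free apart from a factor at most $4$. Hence either $B=1$ or $B\to\infty$.

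For larger conductors we use Vaughan's mean value theorem \cite[Chapter 28]{Dav}. After a dyadic decomposition and the removal of prime powers it gives, for $Y\le X$,
\beq\label{vau}
\sum_{Q<f\le Y}\frac1{\varphi(f)}\ \sideset{}{^*}\sum_{\chi\bmod f}|\Delta(\chi)|\ll x^5\Bigl(\frac XQ+X^{5/6}+X^{1/2}Y\Bigr).
\eeq

We say that a function $G$ on $\mathbb Z$ has \emph{level} $Y$ and \emph{size} $A$ if it is a linear combination of indicator functions of residue classes to moduli $q\le Y$ with $(q,B)=1$, and for each $q$ the coefficients belonging to the modulus $q$ have absolute sum at most $A$. Let $\langle G\rangle$ be the mean of $G$ over all residues modulo a common multiple of the moduli, and let $\langle G\rangle^\times$ be its mean over the reduced residues. Clearly
\beq\label{plain}
\sum_{X<\ell\le3X/2}G(\ell)=\frac X2\langle G\rangle+O(AY).
\eeq

\begin{lemma}\label{primes}
If $G$ has level $Y\le X^{1/2}/Q$ and size $A$, then
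\[
\sum_{X'<p\le X'+X/2}G(p)\log p=\frac X2\langle G\rangle^\times+O\Bigl(Xe^{-c_1/\delta}\langle|G|\rangle^\times+\frac{Ax^6X}Q\Bigr).
\]
\end{lemma}

\begin{proof}
Expand $G=\sum_\chi\widehat G(\chi)\chi$ on the reduced residues modulo the least common multiple of the moduli. The primes in the sum do not divide this number, so each $\chi$ may be replaced by the primitive character inducing it. The sum then equals
\[
\frac X2\langle G\rangle^\times+\sum_\chi\widehat G(\chi)\Delta(\chi).
\]
Only conductors $f\le Y$ prime to $B$ occur, so $\widetilde\chi$ does not. For $f\le Q$ we use $|\widehat G(\chi)|\le\langle|G|\rangle^\times$ and \eqref{gal}. For $f>Q$ we use \eqref{vau} and
\[
|\widehat G(\chi)|\le A\sum_{q\le Y,\ f\mid q}\frac1{\varphi(q)}\ll\frac{Ax}{\varphi(f)}.\qedhere
\]
\end{proof}

\subsection*{B) The Erd\H os--Rankin step}

Put
\beq
W=\prod_{p\le y,\ p\ne B}p=X^{o(1)},\qquad\kappa=\frac{\varphi(W)}W\sim\prod_{p\le y}\Bigl(1-\frac1p\Bigr)\asymp\frac1{\log x}.
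\eeq

\begin{lemma}\label{ER}
There is an integer $b$ such that $(b+h,W)=1$ for all $h\in\cH$, and the set
\[
S=\{s\in\mathbb Z\setminus\cH:\ |s|\le H,\ (b+s,W)=1\}
\]
has $O(\eta x)$ elements.
\end{lemma}

\begin{proof}
Let $p\mid W$. If $p>w$ and $p$ divides no element of $\cH$, put $a_p=0$. Otherwise let $a_p$ be a class modulo $p$ missed by $\cH\cup\{0\}$. Choose $b\equiv-a_p\pmod p$ for all $p\mid W$. Then $(b+h,W)=1$ for $h\in\cH$. Every non-zero $s\in S$ is of one of three kinds.

First, $s$ may have a prime factor in $(w,y]$. This prime is $B$ or divides an element of $\cH$. By \eqref{suit} there are at most $2H((\log x)^{-3}+w^{-1})=o(x)$ such $s$.

Secondly, all prime factors of $s$ may be at most $w$. With $u=\log H/\log w\sim4\log_2x/\log_3x$, de Bruijn's estimate \cite{Bru} bounds the number of these by
\[
Hu^{-(1+o(1))u}=H(\log x)^{-4+o(1)}=o(x).
\]

Thirdly, $s=\pm vq$ with a prime $q>y$ and $1\le v\le H/y\le(\log x)^3$. Fix $v$ and the sign. Then $q\le H/v$ avoids the class $0$ modulo every $p\le y^{1/2}$. It also avoids a non-zero class modulo every $p\le w$ with $p\nmid2vB$. Since $H/v\ge y$, the upper bound sieve \cite[Theorem 2.2]{HR} leaves $O(H/(\varphi(v)\log x\log w))$ values of $q$. Summing over $v$ we get
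\[
\ll\frac{H\log_2x}{\log x\log w}=4\eta x.\qedhere
\]
\end{proof}

We fix $b$ and $S$, and call the elements of $\cH\cup S$ \emph{sites}. As $\eta$ is small, there are at most $x$ sites.

\subsection*{C) An independent model}

Let $\cP$ be the set of primes $p\ne B$ with $y<p\le X^{1/2}$. Put $\cP_h=\cP$ for $h\in\cH$, and $\cP_s=\{p\in\cP:p>z\}$ for $s\in S$. For a site $i$ let $\cN_i$ be the set of square-free numbers composed of primes of $\cP_i$, including $1$. Let $m_p$ be the number of sites $i$ with $p\in\cP_i$. Thus $m_p=K$ for $p\le z$, and always $m_p\le x$. Define a multiplicative function on square-free numbers by
\beq
g(p)=\frac1{p-m_p}\qquad(p\in\cP).
\eeq

\begin{lemma}\label{sums}
Put $\kappa_h=\kappa$ for $h\in\cH$ and $\kappa_s=\kappa/5$ for $s\in S$. With $r$ running through $\cN_i$ we have
\begin{align}
\sum_rg(r)&\ll\kappa x,\label{g1}\\
\sum_{\log r\le T}g(r)&=\kappa_iT+o(\kappa x)&&(0\le T\le x/2),\label{g2}\\
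\sum_{T<\log r\le T'}\frac{g(r)}{\log r}&\sim\kappa_i\log\frac{T'}T&&(x^{1/4}\le T,\ 2T\le T'\le x/2).\label{g3}
\end{align}
\end{lemma}

\begin{proof}
We have $\sum_pm_p/p^2\ll K/y+x/z=o(\kappa)$. Hence Mertens' theorem gives $\prod_{p\in\cP,\,p\le e^T}(1+g(p))\ll\kappa T$ for $T\ge\log x$. This proves \eqref{g1}, and it shows that the terms with $\log r\le x^{1/4}$ are negligible in \eqref{g2}.

Let $\exp(x^{1/4})\le V\le X^{1/2}$. By the fundamental lemma \cite[Theorem 2.5]{HR} there are $(1+o(1))\kappa_iV$ integers up to $V$ with no prime factor $\le y$ (if $i\in\cH$), or with no prime factor $\le z$ (if $i\in S$). All but $O(V/y)$ of them lie in $\cN_i$. Since $rg(r)=\sum_{d\mid r}\prod_{p\mid d}m_pg(p)$,
\[
0\le\sum_{r\le V}(rg(r)-1)\le V\Bigl(\prod_p\Bigl(1+\frac{m_pg(p)}p\Bigr)-1\Bigr)=o(\kappa V).
\]
So $\sum_{r\le V}rg(r)\sim\kappa_iV$ uniformly, and partial summation completes the proof.
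\end{proof}

We consider polynomials in variables $\xi_{p,i}\in\{0,1\}$, where $i$ is a site and $p\in\cP_i$. Such a polynomial becomes a periodic function of $\ell$ on putting $\xi_{p,i}=1_{p\mid\ell+i}$. We write $\E$ for the mean of this function. It is unchanged if $\ell$ is restricted to the class $b$ modulo $W$.

We write $\E^*$ and $\mathbb P^*$ for expectation and probability when the $\xi_{p,i}$ are instead independent, with $\mathbb P^*(\xi_{p,i}=1)=g(p)/(1+g(p))$. Let $\mathcal C$ be the event that $\xi_{p,i}=\xi_{p,j}=1$ for some $p$ and some $i\ne j$. Then
\beq\label{coll0}
\mathbb P^*(\mathcal C)\le\sum_pm_p^2g(p)^2\ll K^2/y+x^2/z=o(1).
\eeq
The $m_p$ sites belonging to a prime $p$ are distinct modulo $p$. In both models, therefore, the event that none of the $\xi_{p,i}$ equals $1$ is $p-m_p$ times as likely as the event that just a given one does. By the Chinese Remainder Theorem we get, for every polynomial $G$, the exact relation
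\beq\label{cond}
\E\,G=\E^*(G\mid\text{not }\mathcal C).
\eeq

Put $\psi_{p,i}=g(p)-(1+g(p))\xi_{p,i}$. It equals $g(p)$ or $-1$ according as $\xi_{p,i}=0$ or $1$. We have $\E^*\psi_{p,i}=0$ and $\E^*\psi_{p,i}^2=g(p)$. For a tuple $\br=(r_i)$ with $r_i\in\cN_i$ let
\[
\psi_{\br}=\prod_i\prod_{p\mid r_i}\psi_{p,i},\qquad g(\br)=\prod_ig(r_i).
\]
The $\psi_{\br}$ are orthogonal for the inner product $(U,U')=\E^*UU'$. Hence
\beq\label{norm}
U=\sum_{\br}c(\br)\psi_{\br}\quad\text{has}\quad\|U\|^2=\sum_{\br}c(\br)^2g(\br).
\eeq
We denote by $U_i$ the polynomial obtained from $U$ by putting $\xi_{p,i}=0$ for all $p$, and we write $U_{i,j}=(U_i)_j$. The coefficients of $U_i$ are $\sum_{r_i}c(\br)g(r_i)$. For $\ell>X$,
\beq\label{restr}
U(\ell)=U_i(\ell)\quad\text{if $\ell+i$ is prime.}
\eeq
Next let $\cJ$ consist of one or two sites $i$ with $p\in\cP_i$. Putting $\psi_{p,i}=-1$ for $i\in\cJ$ and using \eqref{norm} we find
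\beq\label{tilt}
\E^*\Bigl(U^2\prod_{i\in\cJ}\xi_{p,i}\Bigr)\ll p^{-|\cJ|}\sum_{\cJ'\subset\cJ}\ \sum_{\br}c(p_{\cJ'}\br)^2g(\br).
\eeq
Here $\br$ runs over the tuples with $p\nmid r_i$ for $i\in\cJ$, and $p_{\cJ'}\br$ arises from $\br$ on multiplying the coordinates in $\cJ'$ by $p$.

\begin{defi}
Let $U$ involve only sites of $\cH$. We say that $U$ has \emph{length} $Y$ if $|c(\br)|\le x^3$ for all $\br$, and $c(\br)=0$ for $\prod r_h>Y$. We call $U$ \emph{regular} if the left-hand side of \eqref{tilt} is at most $x^{1/2}p^{-|\cJ|}\|U\|^2$ for all $p\in\cP$ and all $\cJ\subset\cH$ with one or two elements.
\end{defi}

\subsection*{D) Removing the primes at the sites of $S$}

The following choice of coefficients comes from \cite{OAI}. Let $r$ run through $\cN_s$, which is the same set for all $s\in S$. By \eqref{g3},
\[
\beta_0:=\sum_{x^{1/4}<\log r\le x^{1/2}}\frac{g(r)}{\log r}\asymp1.
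\]
Put $a_0(1)=1$, put $a_0(r)=-1/(\beta_0\log r)$ for $x^{1/4}<\log r\le x^{1/2}$, and put $a_0(r)=0$ otherwise. Then $|a_0(r)|\le1$ and
\beq\label{a0}
\sum_ra_0(r)g(r)=0,\qquad\sum_ra_0(r)^2g(r)\log r=\frac1{\beta_0}.
\eeq
Define
\beq
R=\sum_{\substack{\br=(r_s)_{s\in S}\\ \prod r_s\le D}}\psi_{\br}\prod_{s\in S}a_0(r_s).
\eeq

\begin{lemma}\label{kill}
We have $\|R\|\ge1$, and $\|R_s\|^2\le2e^{-\delta\sqrt x/2}\|R\|^2$ for every $s\in S$. If $U$ is regular, then
\beq\label{coll}
\E^*(R^2U^21_{\mathcal C})=o(\|R\|^2\|U\|^2).
\eeq
\end{lemma}

\begin{proof}
The tuple $(1,\dots,1)$ shows that $\|R\|\ge1$. Let $\alpha_0=\sum a_0(r)^2g(r)\ge1$, and let $r_s$ $(s\in S)$ be independent random integers, each with the law $a_0(r)^2g(r)/\alpha_0$. As $e^t\le1+2t$ on $[0,1]$, the mean of $\exp(x^{-1/2}\log r_s)$ is at most $1+2x^{-1/2}/\beta_0$ by \eqref{a0}. So the event $\sum_s\log r_s>\delta x-\sqrt x$ has probability at most
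\beq\label{tail}
\exp\Bigl(\frac{2|S|}{\beta_0\sqrt x}-\delta\sqrt x+1\Bigr)\le e^{-\delta\sqrt x/2},
\eeq
by Lemma~\ref{ER} and because $\eta/\delta$ is small. In particular $\|R\|^2\ge\frac12\alpha_0^{|S|}$.

The coefficient of $R_s$ at $(r_j)_{j\ne s}$ is
\[
\prod_{j\ne s}a_0(r_j)\sum_{r\le D/\prod_{j\ne s}r_j}a_0(r)g(r).
\]
By \eqref{a0} the last sum lies in $[0,1]$, and it vanishes if $\sum_{j\ne s}\log r_j\le\delta x-\sqrt x$. The bound for $\|R_s\|^2$ now follows from \eqref{norm} and \eqref{tail}.

Apply \eqref{tilt} to $R$ and drop the condition $\prod r_s\le D$. Each coordinate in $\cJ'$ contributes at most $\sum g(r)\le x$, and each other coordinate at most $\alpha_0$. Hence $\E^*(R^2\prod_{s\in\cJ}\xi_{p,s})\ll(x/p)^{|\cJ|}\|R\|^2$. The polynomials $R$ and $U$ are independent under $\mathbb P^*$. Summing over all primes and pairs of sites, we see that the left-hand side of \eqref{coll} is
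\[
\ll\|R\|^2\|U\|^2\Bigl(\sum_{p>y}\frac{K^2x^{1/2}}{p^2}+\sum_{p>z}\frac{x^4}{p^2}\Bigr)=o(\|R\|^2\|U\|^2).\qedhere
\]
\end{proof}

For a function $G$ of $\ell$ put
\beq
\Sigma(G)=\frac{2W}{X\|R\|^2}\sum_{\substack{X<\ell\le3X/2\\ \ell\equiv b\ (\mathrm{mod}\ W)}}R(\ell)^2G(\ell).
\eeq
For $h\in\cH$ let $\pi_h(\ell)$ be $1$ if $\ell+h$ is prime and $0$ otherwise. Let $\vartheta_h(\ell)=\pi_h(\ell)\log(\ell+h)/x$. Thus $Z=\sum_h\pi_h$, and $\vartheta_h=(1+O(1/x))\pi_h$ in our range.

The next statement shows that the factor $R^2$ removes the unwanted primes without disturbing a sieve on $\cH$.

\begin{prop}
{\rm(i)} If $U$ has length $X^{1/2-8\delta}$, then
\begin{align}
\Sigma(U^2)&\le(1+o(1))\|U\|^2+O(1/D),\label{P1}\\
\Sigma(U^21_{\ell\ \mathrm{not\ isolating}})&\le o(\|U\|^2)+O(1/D).\label{P2}
\end{align}
{\rm(ii)} Let $U,U'$ be regular, of lengths $Y,Y'$ with $YY'\le X^{1/2-16\delta}$. If neither involves the site $h\in\cH$, then
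\beq\label{P3}
\Sigma(UU'\vartheta_h)=\frac{(U,U')+O(e^{-c_1/\delta}\|U\|\,\|U'\|)}{\kappa x}+O(1/D).
\eeq
\end{prop}

\begin{proof}
We first bound levels and sizes. As a function of $\ell$, a monomial in the $\xi_{p,i}$ is either zero or the indicator of a residue class to a square-free modulus.

An integer $v\le D$ is the product of at most $|S|^{\Omega(v)}\le v$ tuples $(r_s)$, where $\Omega$ counts prime factors with multiplicity. For each of these tuples the monomial coefficients of $\psi_{\br}$ have absolute sum at most $2^{\Omega(v)}\le v$. So the monomial coefficients of $R$ have absolute sum at most $D^3$, and the moduli are at most $D$. The same holds for $R_s$.

If $U$ has length $Y$, each of its monomial coefficients is at most
\[
x^3\prod_{p\in\cP}(1+g(p))^K\le x^{K+3}=X^{o(1)}
\]
in absolute value. At most $(K+1)^{x/\log y}\le D^{1+o(1)}$ of its non-zero monomials have a modulus dividing a given $q\le X$. These coefficients therefore have absolute sum at most $D^2$. It follows that, for $YY'\le X/D^3$,
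\beq\label{size}
1_{\ell\equiv b\ (\mathrm{mod}\ W)}R^2UU'\quad\text{has level $D^3YY'$ and size $D^{10}$,}
\eeq
and likewise with $R_s$ in place of $R$.

(i) By \eqref{plain} and \eqref{size}, $\Sigma(U^2)=\E(R^2U^2)/\|R\|^2+O(W/D^3)$. By \eqref{coll0}, \eqref{cond} and positivity,
\[
\E(R^2U^2)\le(1+o(1))\E^*(R^2U^2)=(1+o(1))\|R\|^2\|U\|^2.
\]
This proves \eqref{P1}. If $\ell\equiv b\pmod W$ is not isolating, then $\ell+s$ is prime for some $s\in S$. Hence $R(\ell)^2\le\sum_sR_s(\ell)^2$ by \eqref{restr}. The same computation with $R_s$, together with Lemma~\ref{kill}, gives \eqref{P2}.

(ii) Regard the function in \eqref{size} as a function $G$ of $\ell+h$. As $(b+h,W)=1$,
\[
\langle G\rangle^\times=\frac1{\varphi(W)}\,\E(R^2UU'\mid\xi_{p,h}=0\text{ for all }p).
\]
By \eqref{cond}, the law of the remaining variables under this condition is the independent law, conditioned on the complement of an event contained in $\mathcal C$. So \eqref{coll0}, \eqref{coll} and Cauchy's inequality give
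\[
\langle G\rangle^\times=\frac{\|R\|^2}{\varphi(W)}\bigl((U,U')+o(\|U\|\,\|U'\|)\bigr),\qquad
\langle|G|\rangle^\times\ll\frac{\|R\|^2\|U\|\,\|U'\|}{\varphi(W)}.
\]
Since $D^3YY'\le X^{1/2}/Q$, we may apply Lemma~\ref{primes} with $X'=X+h$. Its last error term is $O(x^6X/D^2)$, and \eqref{P3} follows.
\end{proof}

\subsection*{E) Proof of Theorems \ref{th1}, \ref{th2} and \ref{th4}}

In this part $\delta$, and with it $\eta$, is a sufficiently small absolute constant. Put
\beq\label{K}
K=\lceil\exp(108k_0/\delta)\rceil.
\eeq
Then $K\le x^\delta$ for $k_0\le c\log_2N$ if $c$ is small.

Let $\cH$ consist of the first $K$ positive integers $h$ such that $h\not\equiv1\pmod p$ for all $p\le K^2$ and $h\not\equiv0\pmod p$ for all odd $p\le K^2$. By the fundamental lemma $\max\cH\le K^{C_0}$ with an absolute $C_0$, and we take $\delta\le1/(2C_0)$. The set $\cH\cup\{0\}$ is admissible. The primes in \eqref{suit} exceed $\max(w,K^2)\ge K\sqrt w$, and there are at most $K\log x$ of them. So $\cH$ is suitable. The computation which follows is valid for every suitable set with $K$ elements.

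Let $r$ run through $\cN_h$ and put
\[
T=\frac{\delta x}{4K},\qquad\beta=\sum_{T<\log r\le KT}\frac{g(r)}{\log r}\sim\kappa\log K.
\]
Put $a(1)=1$, put $a(r)=\sqrt{T/\beta}\,/\log r$ for $T<\log r\le KT$, and put $a(r)=0$ otherwise. We have $T\beta\to\infty$, and $a(r)^2\le1/(T\beta)$ for $r>1$. Moreover
\beq\label{a}
\begin{gathered}
\alpha:=\sum_ra(r)^2g(r)\in[1,2],\qquad\sum_ra(r)^2g(r)\log r=T,\\
\sigma:=\sum_ra(r)g(r)=1+\sqrt{T\beta}.
\end{gathered}
\eeq
We take
\[
U=\sum_{\substack{\br=(r_h)_{h\in\cH}\\ \prod r_h\le D}}\psi_{\br}\prod_{h\in\cH}a(r_h),\qquad
\lambda=\frac{K\sigma^2}{\alpha\kappa x}\sim\frac{\delta\log K}{4\alpha}.
\]
By \eqref{K} we have $12k_0\le\lambda\le30k_0$. For distinct $h,h'\in\cH$,
\beq\label{Un}
\|U\|^2\le\alpha^K,\quad\tfrac12\sigma^2\alpha^{K-1}\le\|U_h\|^2\le\sigma^2\alpha^{K-1},\quad\|U_{h,h'}\|^2\le\sigma^4\alpha^{K-2}.
\eeq
The upper bounds follow by dropping the condition $\prod r_h\le D$, since $a\ge0$. For the lower bound give the $r_j$ $(j\ne h)$ the independent laws $a(r)^2g(r)/\alpha$. By \eqref{a} and Markov's inequality, $\sum_{j\ne h}\log r_j\le2KT=\delta x/2$ with probability at least $1/2$. For such tuples the sum over $r_h$ in the coefficient of $U_h$ is complete and equals $\sigma$.

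Apply \eqref{tilt} to $U_h$. Each coordinate in $\cJ'$ replaces a factor $\alpha$ by $O(\kappa x/(T\beta))=O(K/\delta)$, in view of \eqref{g1}. As $K^2=o(x^{1/2})$, it follows from \eqref{Un} that $U_h$ is regular. Now \eqref{P1}, \eqref{P3} and \eqref{restr} give, for small $\delta$,
\beq\label{m1}
\Sigma(U^2)\le2\alpha^K,\qquad\tfrac13\lambda\alpha^K\le\Sigma(U^2Z)\le2\lambda\alpha^K.
\eeq

For pairs of primes we insert Selberg's weights
\[
\Lambda^{(h)}=\Bigl(\sum_{r\le X^{1/10}}g(r)\Bigr)^{-1}\sum_{r\le X^{1/10}}\ \prod_{p\mid r}\psi_{p,h}.
\]
We have $\Lambda^{(h)}(\ell)=1$ if $\ell+h$ is prime, and $\|\Lambda^{(h)}\|^2\sim10/(\kappa x)$ by \eqref{g2}. The polynomial $U_{h,h'}\Lambda^{(h)}\Lambda^{(h')}$ has length $DX^{1/5}$, and its three factors are independent under $\mathbb P^*$. Its square is at least $U^2\pi_h\pi_{h'}$. So \eqref{P1} and \eqref{Un} give
\beq\label{pair}
\Sigma(U^2\pi_h\pi_{h'})\le101(\lambda/K)^2\alpha^K\qquad(h\ne h').
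\eeq
Together with \eqref{m1} this yields $\Sigma(U^2Z^2)\le103\lambda^2\alpha^K$.

Put $\Phi=(Z-\lambda/12)(1000\lambda-Z)$. Then
\[
\Sigma(U^2\Phi)\ge\Bigl(\frac{1000}3-\frac{2000}{12}-103\Bigr)\lambda^2\alpha^K>60\lambda^2\alpha^K.
\]
Since $\Phi\le10^6\lambda^2$ everywhere, \eqref{P2} implies
\beq\label{pos}
\Sigma(U^2\Phi\,1_{\ell\ \mathrm{isolating}})>50\lambda^2\alpha^K.
\eeq
Hence there is an isolating $\ell$ with $\Phi>0$, and so with $k_0<Z<30000k_0$. The primes in $\ell+\cH$ lie in an interval of length $K^{C_0}\le e^{Ck_0}$. By \eqref{goal} this proves Theorem~\ref{th1}, with $k=Z-1$. All the estimates used are effective.

Theorem~\ref{th2} follows on applying Theorem~\ref{th1} with $k_0$ equal to the given $k$, and keeping the last or the first $k$ gaps of the block.

For Theorem~\ref{th4} take $k_0=k$, so that $K$ is fixed. Put $M=10^{10}k^2$ and $V=x^{1/(3M)}$. Now let $\cH$ consist of $K$ multiples of $(K+1)!$ lying in the intervals $[V^j,2V^j]$, $1\le j\le M$, with at most $\lceil K/M\rceil$ in each interval. This set is suitable for large $X$.

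At most $K^2/M$ ordered pairs $h\ne h'$ lie in a common interval. By \eqref{pair}, those $\ell$ for which such a pair gives two primes contribute at most
\[
10^6\lambda^2\cdot101\lambda^2\alpha^K/M<10\lambda^2\alpha^K
\]
to \eqref{pos}. So there is an isolating $\ell$ with $Z\ge k+1$ whose primes come from different intervals. Let $p_{n-k+1},\dots,p_{n+1}$ be the first $k+1$ of them, and let $p_{n+1}-\ell\in[V^j,2V^j]$. The $k$ gaps between them are at most $2V^j$, while $d_{n-k}$ and $d_{n+1}$ are at least $V^{j+1}/2$. The ratio is thus at least $V/4$. \qed

\subsection*{F) Proof of Theorem \ref{th3}}

Translate $\cH$ so that its least element is $(K+1)!$. Then $\cH\cup\{0\}$ is admissible, and $\cH$ is suitable for large $X$. We index the coordinates of $\mathbb R^K$ by $\cH$.

The functionals $I$ and $J_h$ are continuous on $L^2$ of the simplex. We can therefore fix a continuous $F$ with $|F|\le1$, supported inside the simplex, and a number $0<\theta<1/4$, such that
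\beq\label{F}
\theta\sum_hJ_h(F)>mI(F).
\eeq
From now on implied constants may depend on $K,\varepsilon,F,\theta$, but not on $\delta$. We suppose that $2\theta\le1/2-16\delta$. Put $L=\theta x$ and
\[
U=\sum_{\br=(r_h)_{h\in\cH}}F\Bigl(\Bigl(\frac{\log r_h}L\Bigr)_{h\in\cH}\Bigr)\psi_{\br}.
\]
As in \cite{Pol}, let $U_h'$ be the part of $U_h$ with $\sum_{j\ne h}\log r_j\le(1-\varepsilon)L$. Then $U$ and $U_h$ have length $X^{(1+\varepsilon)\theta}$, and $U_h'$ has length $X^{(1-\varepsilon)\theta}$.

By \eqref{g2}, the measure with masses $g(r)/(\kappa L)$ at the points $(\log r)/L$ has distribution function $t+o(1)$, uniformly on $[0,2]$. Hence the coefficients of $U_h$ are $\kappa L(\int F\,dt_h+o(1))$ uniformly, and \eqref{norm} gives
\beq\label{IJ}
\begin{gathered}
\|U\|^2\sim(\kappa L)^KI(F),\qquad\|U_h\|^2\ll(\kappa L)^{K+1},\\
(U_h,U_h')=\|U_h'\|^2=(\kappa L)^{K+1}(J_h(F)+o(1)).
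\end{gathered}
\eeq

Suppose that $J_h(F)>0$. The coefficients of $U_h$ and $U_h'$ are $O(\kappa x)$. By \eqref{g1} the double sum in \eqref{tilt} is therefore $O((\kappa x)^{K+1})$ for both polynomials, and by \eqref{IJ} both are regular. We have
\[
U^2\vartheta_h=U_h^2\vartheta_h\ge\bigl(2U_hU_h'-(U_h')^2\bigr)\vartheta_h.
\]
In each of the two terms the product of the lengths is at most $X^{2\theta}$. So \eqref{P3} and \eqref{IJ} give
\[
\Sigma(U^2\pi_h)\ge(\kappa L)^K\bigl(\theta J_h(F)-O(e^{-c_1/\delta})\bigr).
\]
This is trivially true also if $J_h(F)=0$. We sum over $h$ and use \eqref{P1}, \eqref{P2} and $Z\le K$. The result is
\[
\Sigma\bigl(U^2(Z-m)1_{\ell\ \mathrm{isolating}}\bigr)\ge(\kappa L)^K\Bigl(\theta\sum_hJ_h(F)-mI(F)-O(e^{-c_1/\delta})\Bigr).
\]
By \eqref{F} this is positive if $\delta$ is small enough. Thus some isolating $\ell$ has $Z\ge m+1$, and \eqref{goal} gives the first assertion. Finally, \eqref{246} follows on taking $m=1$, $K=50$ and an admissible set of diameter $246$, and looking at the last and the first gap of the block. \qed

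\end{document}
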